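\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Long-lived families in a critical random environment: a sharp condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z_{p,n}$ count the particles of generation $p$ that have descendants in
generation $n$ of a critical branching process $\{Z_k\}$ in an i.i.d.\ random
environment. The associated random walk is assumed to be asymptotically
stable. We prove joint functional limit theorems for $\log Z_p$ and
$\log Z_{p,n}$, given $Z_n>0$, on all time scales $1\ll p\leq n$. The usual
second moment assumption on the reproduction laws is replaced by a condition
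on their truncated means, which is shown to be necessary and sufficient.
\end{abstract}

\section{Introduction}

Let $\Pi=(Q_1,Q_2,\ldots)$ be independent copies of a random probability law
$Q$ on $\{0,1,2,\ldots\}$, and let $f,f_1,f_2,\ldots$ be the generating
functions of $Q,Q_1,Q_2,\ldots$ Given the environment $\Pi$, the particles of
generation $n-1$ reproduce independently according to $Q_n$. We write $Z_n$
for the size of generation $n$, and $\bP$ for the joint law of the environment
and the population when $Z_0=1$. Suppose that $\mu:=f'(1)\in(0,\infty)$ a.s.,
put $X:=\log\mu$, $X_k:=\log f_k'(1)$, and define the associated random walk
and its minima by
\[
S_n:=X_1+\dots+X_n,\qquad L_{k,n}:=\min_{k\leq j\leq n}S_j,\qquad L_n:=L_{0,n}.
\]
The reduced process $Z_{k,n}$, $0\leq k\leq n$, counts the particles of
generation $k$ with descendants in generation $n$. Here $Z_{n,n}=Z_n$.

The following assumption is in force throughout the paper.

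\medskip
\textit{Condition C1.} For some $c_n>0$, $S_n/c_n$ converges in law to $B_1$,
where $B$ is a strictly $\alpha$-stable L\'evy process, $0<\alpha\leq2$, with
$\rho:=\PP(B_1>0)\in(0,1)$.
\medskip

The sequence $c_n$ is regularly varying with index $1/\alpha$, and we take it
nondecreasing with $c_0=1$. Let $\PP^{(m)}$ be the law of the meander of $B$
of length one, and let $\PP^+$ be the law of $B$ conditioned to stay positive
forever. Set
\[
\gamma:=\alpha(1-\rho),\qquad J_t:=\inf_{v\geq t}B_v,\qquad
D(x):=\PP^+(J_1\geq x).
\]
A limit as $n\gg p\to\infty$ is a limit along every sequence of pairs with
$p\to\infty$ and $n/p\to\infty$.

Vatutin and Dyakonova proved, in \cite{VDa} and \cite{VDb} respectively, that
for $x\geq0$
\begin{align}
\lim_{n\gg p\to\infty}\bP(\log Z_{p,n}\geq xc_p\mid Z_n>0)&=D(x),\label{red}\\
\lim_{n\gg p\to\infty}\bP(\log Z_{p}\geq xc_p\mid Z_n>0)&=\PP^+(B_1\geq x).
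\label{size}
\end{align}
They assume C1, excluding stable limits with one-sided jumps and Cauchy limits
with drift. They also assume that, for some $a$ and $\eps>0$,
\begin{equation}
\bE(\log^+\zeta(a))^{\alpha+\eps}<\infty,\qquad
\zeta(a):=\mu^{-2}\sum_{k\geq a}k^2Q(\{k\}).\label{old}
\end{equation}
In particular, the reproduction laws must have finite variance.

We determine what is really needed. For $y\geq0$ let
\[
\Lambda(y):=-\log\Big(\frac1\mu\sum_{k\geq0}
\min\{k,\,e^{y}\max(1,\mu)\}\,Q(\{k\})\Big).
\]
This is the amount by which $X$ decreases when family sizes are cut off at
$e^y\max(1,\mu)$. It is continuous in $y$ and decreases to $0$ as
$y\to\infty$.

\medskip
\textit{Condition C2.}\quad
$\displaystyle\lim_{n\to\infty}n\,\bE\min\{1,\Lambda(c_n)/c_n\}=0$.
\medskip

Below, $\Longrightarrow$ denotes weak convergence in the Skorokhod $J_1$
topology, and a time index $[pt]$ exceeding $n$ is read as $n$.

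\begin{theorem}\label{T1}
Let Conditions C1 and C2 hold.

1) For every $\eps>0$,
\[
\lim_{p\to\infty}\sup_{n\geq p}\bP\Big(\max_{k\leq p}
\big(|\log Z_k-S_k|+|\log Z_{k,n}-L_{k,n}|\big)>\eps c_p\,\Big|\,Z_n>0\Big)=0.
\]

2) Given $Z_n>0$, as $n\gg p\to\infty$,
\[
c_p^{-1}\big(S_{[pt]},\log Z_{[pt]},\log Z_{[pt],n}\big)_{t\geq0}
\Longrightarrow(B_t,B_t,J_t)_{t\geq0}\quad\text{under }\PP^+.
\]

3) Given $Z_n>0$, as $n\to\infty$,
\[
c_n^{-1}\big(S_{[nt]},\log Z_{[nt]},\log Z_{[nt],n}\big)_{t\leq1}
\Longrightarrow\big(B_t,B_t,\inf_{t\leq v\leq1}B_v\big)_{t\leq1}
\quad\text{under }\PP^{(m)}.
\]

4) The sequence $\bP(Z_n>0)$ is regularly varying with index $\rho-1$.
\end{theorem}

Condition C2 is necessary already for the one-dimensional distributions.

\begin{theorem}\label{T2}
Let Condition C1 hold.

1) Relations (\ref{red}) and (\ref{size}) both hold if and only if C2 holds.

2) If $\alpha=2$ and $\bE Z_1<\infty$, then (\ref{red}) alone is equivalent
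to C2.
\end{theorem}

We do not know whether (\ref{red}) alone implies C2 outside the setting of
part~2).

\medskip
\textbf{Remark 1.} Comparing $n$ with $[tn]$ for small $t$, we see that C2
implies
\begin{equation}
n\,\bE\min\{1,\Lambda(\delta c_n)/c_n\}\to0\quad\text{for every }\delta>0.
\label{C2d}
\end{equation}
For $e^y\geq a$ we have $1-e^{-\Lambda(y)}\leq\zeta(a)e^{-y}$. By the same
comparison, C2 therefore follows from $n\bP(\log^+\zeta(a)>c_n)\to0$, and in
particular from (\ref{old}).

\textbf{Remark 2.} Condition C2 allows infinite offspring variance. If
$\alpha<1$, then $n/c_n\to0$, so it suffices that $\bE\Lambda(y)<\infty$ for
some $y$. Next, let $\bE X=0$, $0<\bE X^2<\infty$ and $\mu\leq C(1-f(0))$ for
a constant $C$. Then $\Lambda\leq\log C$, so $\Lambda$ is comparable with
$1-e^{-\Lambda}$, and
\[
\tfrac12\bE[Z_1/\mu;Z_1>2Ce^y]\leq\bE[1-e^{-\Lambda(y)}]
\leq\bE[Z_1/\mu;Z_1>e^y].
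\]
In this case C2 says that $y\,\bE[Z_1/\mu;Z_1>e^y]\to0$. This is weaker than
the Kesten--Stigum type condition $\bE[\mu^{-1}Z_1\log^+Z_1]<\infty$.

\textbf{Remark 3.} Let $X=\pm1$ with equal probabilities, and let $\nu\geq0$
be independent of $X$. Let $Q$ give a Poisson$(e^{X+\nu})$ number of children
with probability $e^{-\nu}$, and no children otherwise. Then
$\zeta(2)\leq2e^\nu$ and $\Lambda(y)\geq\nu-y-1$. By Theorem \ref{T2},
relation (\ref{red}) holds if and only if $y^2\bP(\nu>y)\to0$.

Take $\bP(\nu>y)\sim1/(y^2\log y)$. Under the law $\bP^+$ of the environment
with $S$ conditioned to stay nonnegative, $S_k=O(\sqrt{k\log\log k})$ a.s.\ by
Pitman's representation \cite{Pi}. The Borel--Cantelli lemma gives
$\liminf(S_{k-1}-\nu_k)=-\infty$. Since
$\bP(Z_k>0\mid\Pi)\leq e^{S_{k-1}-\nu_k}$, the population dies out
$\bP^+$-a.s. The proofs in \cite{AGKV,VDa,VDb} rest on survival under $\bP^+$,
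so they do not cover Theorem \ref{T1}.
\medskip

For critical Galton--Watson processes the reduced process was described in
\cite{Zu,FS}. In a random environment, convergence of the third coordinate in
part 3) is due to Borovkov and Vatutin \cite{BV} and Vatutin \cite{Va}, for
$\bE X^2<\infty$ and under further moment assumptions. Under (\ref{old}), the
first two coordinates in parts 3) and 2) were treated in \cite{AGKV} and
\cite{VDb}, and \cite{AGKV} contains a more precise form of part 4). The
recent paper \cite{VDc} studies reduced processes conditioned also on a small
value of $S_n$, again with finite offspring variance.

We derive the conditional results from an unconditional invariance principle
and monotonicity in the initial population. This is in the spirit of the
universality approach to random walks of Denisov, Sakhanenko and Wachtel
\cite{DSW}. The lower bound in Lemma \ref{Lq} is a truncated variant of
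estimates of Agresti \cite{Ag} and of Geiger and Kersting \cite{GK}. The
passage from the meander to $\PP^+$ through a density follows \cite{CC}, and
the comparison of $Z_{k,n}$ with its conditional mean follows \cite{VDa}.

\section{Auxiliary results}

Let $\PP_x$ be the law of $B$ started at $x>0$. Put
$\tau:=\inf\{t:B_t\leq0\}$ and $\Phi(x):=\PP_x(\tau>1)$. We use the following
known facts.

\medskip
(F1) $S_{[n\cdot]}/c_n\Longrightarrow B$. For $0<s<\alpha$ the sequence
$c_n^{-s}\bE\max_{k\leq n}|S_k|^s$ is bounded. The quantity
$\limsup_nn\bP(|X|>Ac_n)$ tends to $0$ as $A\to\infty$, and it vanishes for
all $A>0$ if $\alpha=2$. These are standard properties of domains of
attraction.

(F2) The function $\Phi$ is positive and continuous, and
$\Phi(x)\sim Cx^\gamma$ as $x\downarrow0$, with $C>0$. Also
$\PP(\sup_{t\leq1}|B_t|<\eps)>0$ for all $\eps>0$. See \cite[Ch.~VIII]{Be}.

(F3) $\PP_x(\cdot\mid\tau>1)\Longrightarrow\PP^{(m)}$ on $[0,1]$ as
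$x\downarrow0$, and under $\PP^{(m)}$ the variable $B_1$ has a density on
$(0,\infty)$. We have $\EE_x[B_1^\gamma;\tau>1]=x^\gamma$. On $[0,1]$ the law
$\PP^+$ has density $B_1^\gamma/\EE^{(m)}B_1^\gamma$ with respect to
$\PP^{(m)}$. Under $\PP^+$ the process is $1/\alpha$-self-similar, has no
fixed jump times and tends to infinity, and
\begin{equation}
\PP^+(J_t\geq x)=\EE^+[(1-x/B_t)^\gamma;B_t>x].\label{J}
\end{equation}
In particular, $D$ is continuous and $D(0)=1$. See \cite{Ch1,Ch2,CD,CC}.
\medskip

For $y\geq0$ let $\bP_y$ be the law of the branching process with
$Z_0=\lceil e^y\rceil$, always with $S_0=0$. Put
$\bP_y^n:=\bP_y(\cdot\mid Z_n>0)$, $\bP^n:=\bP_0^n$, $Y_k:=\log Z_k$ and
\[
h_n(y):=\bP_y(Z_n>0),\qquad g(y,v):=\bP_y(Y_k\geq v\text{ for some }k\geq0),
\]
with $h_n(-\infty)=0$. Both functions are nondecreasing in $y$. The strong
Markov property gives
\begin{equation}
g(y,w)\geq g(y,v)g(v,w),\qquad h_n(y)\geq g(y,v)h_n(v).\label{mark}
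\end{equation}
Given $\Pi$, the sequence $Z_ke^{-S_k}$ is a martingale. Hence
\begin{equation}
\bP_y\Big(\sup_k(Y_k-Y_0-S_k)>t\,\Big|\,\Pi\Big)\leq e^{-t}.\label{doob}
\end{equation}

Let $\Lambda_k(y)$ be the value of $\Lambda(y)$ for $Q_k$, and put
$\Gamma_n(y):=\sum_{k=1}^n\Lambda_k(y)$. Write
$f_{k,r}:=f_{k+1}\circ\dots\circ f_r$, with $f_{r,r}(s)=s$. The letter $K$
denotes constants that may change from line to line, and $o_P$ refers to
convergence in probability under the law being considered.

The first lemma holds for every environment.

\begin{lemma}\label{Lq}
Let $q\in(0,1]$, $y\geq0$ and $q_k:=1-f_{k,r}(1-q)$ for $0\leq k\leq r$.

(a) We have
\[
\frac{e^{-\Gamma_r(y)}}{q^{-1}e^{-S_r}+re^{y-L_{k,r}}}\leq e^{S_k}q_k
\leq\min\{qe^{S_r},e^{L_{k,r}}\}.
\]

(b) Put $v_k:=S_k-S_r-\log q$. If $d>0$, $0\leq l<r$ and
\[
\sum_{k=l+1}^r\Lambda_k(y)\,I\{\min(v_{k-1},v_k)\leq y-d\}\geq d,
\]
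then $q_l\leq e^{-v_l-d}$.
\end{lemma}

\textbf{Proof.} We have $q_{j-1}=\sum_i(1-(1-q_j)^i)Q_j(\{i\})$, and for $M>0$
\begin{equation}
\frac{q_j\min(i,M)}{1+Mq_j}\leq\frac{iq_j}{1+iq_j}\leq1-(1-q_j)^i
\leq q_j\min(i,1/q_j).\label{elem}
\end{equation}
Thus $e^{S_j}q_j$ is nondecreasing in $j$, which gives the upper bound in (a).
Taking $M=e^{y+X_j^+}$ in (\ref{elem}), we get
\[
\frac{e^{-S_{j-1}}}{q_{j-1}}\leq e^{\Lambda_j(y)}
\Big(\frac{e^{-S_j}}{q_j}+e^{y-\min(S_{j-1},S_j)}\Big).
\]
Iteration gives the lower bound.

For (b), note that $b_k:=e^{v_k}q_k$ is nondecreasing and $b_r=1$. Suppose
that $b_l>e^{-d}$. For each $k$ selected by the indicator we then have
\[
-\log q_k<v_k+d=\min(v_{k-1},v_k)+X_k^++d\leq y+X_k^+.
\]
The last inequality in (\ref{elem}) gives $b_{k-1}\leq e^{-\Lambda_k(y)}b_k$
for these $k$. Hence $b_l\leq e^{-d}$, a contradiction. $\square$

\medskip
In the rest of this section Condition C2 is assumed.

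\begin{lemma}\label{Lfree}
Let $y_n/c_n\to x\in(0,\infty)$. Then $h_n(y_n)\to\Phi(x)$. Under
$\bP_{y_n}^n$ we have $\max_{k\leq n}|Y_k-y_n-S_k|=o_P(c_n)$, and the law of
$(y_n+S_{[n\cdot]})/c_n$ on $[0,1]$ converges to $\PP_x(\cdot\mid\tau>1)$.
\end{lemma}

\textbf{Proof.} We work under $\bP_{y_n}$ and fix $\delta>0$. By (\ref{doob}),
with probability tending to one, $Y_k\leq y_n+S_k+\delta c_n$ for all $k$. In
that case $Z_n=0$ whenever $y_n+L_n<-\delta c_n$.

By (\ref{C2d}), $\Gamma_n(\delta c_n)\leq\delta c_n$ with probability tending
to one. Consider an environment with this property and with
$y_n+L_n\geq3\delta c_n$. For $r\leq n$ apply Lemma \ref{Lq}(a) with
$y=\delta c_n$ and $q=e^{-y_n-S_r+3\delta c_n}$. It gives
$q_0\geq e^{\delta c_n-y_n}/(n+1)$, and so
\[
\bP_{y_n}\big(Z_r\leq1/(2q)\mid\Pi\big)\leq2\bE_{y_n}[(1-q)^{Z_r}\mid\Pi]
=2(1-q_0)^{Z_0}\leq2\exp\Big(-\frac{e^{\delta c_n}}{n+1}\Big).
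\]
The sum of these bounds over $r\leq n$ tends to zero. Thus, with conditional
probability tending to one, $Y_r\geq y_n+S_r-4\delta c_n$ for all $r\leq n$.

By (F1) and (F2), the limiting probability of $|y_n+L_n|\leq3\delta c_n$
vanishes as $\delta\downarrow0$. Hence the events $\{Z_n>0\}$ and
$\{y_n+L_n>0\}$ differ by an event of probability $o(1)$. All the assertions
now follow from (F1). $\square$

\medskip
Fix numbers $\kappa,s$ with $\gamma<\kappa<s<\alpha$, and put
\[
R_n:=\max_{k\leq n}\big(|S_k|+(Y_k-Y_0)^+\big).
\]
Let $\mathcal F_r$ be the $\sigma$-algebra generated by the environment and
the population up to time $r$.

\begin{lemma}\label{Lap}
There is a constant $K$ such that, for all $y\geq0$, $1\leq v\leq w$ and
$0\leq r\leq n$,
\begin{align}
h_n(w)&\leq K(w/v)^\kappa h_n(v),\label{a1}\\
h_r(y)&\leq K(c_n/c_r)^\kappa h_n(y),\label{a2}\\
h_r(y)h_{n-r}(c_r)&\leq Kh_n(y),\label{a3}\\
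\bE_y^nR_n^s&\leq Kc_n^s.\label{a4}
\end{align}
If moreover $y\leq c_r$ and $E\in\mathcal F_r$, then
\begin{equation}
\bP_y^n(E)\leq K\,\bP_y^r(E)^{1-\kappa/s}.\label{a5}
\end{equation}
\end{lemma}

\textbf{Proof.} Choose $b>0$ with $\PP^{(m)}(B_1>b)>0$. Since $\kappa>\gamma$,
(F2) and (F3) provide $x\in(0,b)$ with $\PP_x(\tau>1,B_1>b)>(x/b)^\kappa$. Put
$\lambda=b/x$, and apply Lemma \ref{Lfree} with $n=n(v)$ such that
$v/c_n\to x$. We obtain $g(v,\lambda v)\geq\lambda^{-\kappa}$ for all $v$ not
less than some $v_0$. Also $g(0,v)>0$ for every $v$, because
$\bP(Z_1\geq2)>0$. Iterating (\ref{mark}) gives
$g(v,w)\geq K^{-1}(v/w)^\kappa$ for $1\leq v\leq w$. By (\ref{mark}) again,
this proves (\ref{a1}) and
\begin{equation}
g(y,v)\leq K(w/v)^\kappa g(y,w).\label{gd}
\end{equation}

We next show that
\begin{equation}
K^{-1}g(y,c_n)\leq h_n(y)\leq Kg(y,c_n).\label{hg}
\end{equation}
The left inequality follows from (\ref{mark}) and $h_n(c_n)\to\Phi(1)$. For
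the right one, put $a_n:=\sup_yh_n(y)/g(y,c_n)$, which is at most
$1/g(0,c_n)$, and let $n':=\lceil n/2\rceil$. For $\eps\in(0,1)$ the Markov
property at time $n'$ gives
\[
h_n(y)\leq g(y,\eps c_n)+h_{n'}(y)h_{n-n'}(\eps c_n).
\]
By (\ref{gd}), for large $n$,
\[
a_n\leq K\eps^{-\kappa}+Kh_{n-n'}(\eps c_n)\,a_{n'},
\]
where $K$ does not depend on $\eps$. Since
$h_{n-n'}(\eps c_n)\to\Phi(2^{1/\alpha}\eps)$, we can fix $\eps$ so that the
coefficient of $a_{n'}$ is eventually below $1/2$. Thus $a_n$ is bounded, and
(\ref{hg}) holds.

Relations (\ref{gd}) and (\ref{hg}) give (\ref{a2}). For $r>n/2$, (\ref{a3})
follows from (\ref{a2}). For $r\leq n/2$ it follows from
$h_n(y)\geq g(y,c_r)h_n(c_r)$, (\ref{hg}) and (\ref{a2}).

To prove (\ref{a4}), let $t_0<t_1<\dots<t_l=n$ consist of $0$, the powers of
two below $n$, and $n$. On $\{Z_n>0\}$ we have $R_n\leq\sum_{i<l}\xi_i$, where
\[
\xi_i:=I\{Z_{t_i}>0\}\max_{t_i\leq k\leq t_{i+1}}
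\big(|S_k-S_{t_i}|+(Y_k-Y_{t_i})^+\big).
\]
By (F1), (\ref{doob}) and (\ref{a2}),
\[
\bE_y\xi_i^s\leq Kc_{t_i}^sh_{t_i}(y)
\leq K(c_{t_i}/c_n)^{s-\kappa}c_n^sh_n(y).
\]
By regular variation, $\sum_i(c_{t_i}/c_n)^\eps$ is bounded in $n$ for each
$\eps>0$. So (\ref{a4}) follows from Minkowski's inequality if $s\geq1$, and
from subadditivity if $s<1$.

Finally, on $\mathcal F_r$ the density of $\bP_y^n$ with respect to $\bP_y^r$
is
\begin{equation}
\frac{h_r(y)h_{n-r}(Y_r)}{h_n(y)}\leq K\frac{h_{n-r}(Y_r)}{h_{n-r}(c_r)}
\leq K\big(1+(Y_r/c_r)^\kappa\big).\label{dens}
\end{equation}
For $y\leq c_r$ the right side is bounded in $L^{s/\kappa}(\bP_y^r)$ by
(\ref{a4}). H\"older's inequality gives (\ref{a5}). $\square$

\begin{lemma}\label{Lme}
Let $y=y_n=o(c_n)$. Under $\bP_y^n$ the law of $S_{[n\cdot]}/c_n$ on $[0,1]$
converges to $\PP^{(m)}$, and for every $\delta>0$
\[
\max_{k\leq n}|Y_k-S_k|+\Gamma_n(\delta c_n)=o_P(c_n).
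\]
\end{lemma}

\textbf{Proof.} Fix $t\in(0,1/2)$ and put $r=[tn]$. By (\ref{a4}) and
(\ref{a5}),
\begin{equation}
\lim_{t\downarrow0}\limsup_{n\to\infty}\bP_y^n(R_{[2tn]}>\eps c_n)=0,
\qquad\eps>0.\label{start}
\end{equation}
By (\ref{a2}),
$\bP_y^n(Y_r\leq\eps c_{n-r})\leq K(c_n/c_r)^\kappa h_{n-r}(\eps c_{n-r})$,
and this bound tends to $Kt^{-\kappa/\alpha}\Phi(\eps)$. Together with
(\ref{a4}), this shows that $Y_r/c_{n-r}$ is tight in the open half-line
$(0,\infty)$. By (\ref{start}), its subsequential limit laws $\pi$ concentrate
at zero as $t\downarrow0$, uniformly in the subsequence.

Given $\mathcal F_r$, the process after time $r$ has law $\bP_{Y_r}^{n-r}$.
Lemma \ref{Lfree} therefore gives
\[
\max_{r\leq k\leq n}|Y_k-Y_r-S_k+S_r|=o_P(c_n).
\]
With (\ref{start}), this proves $\max_{k\leq n}|Y_k-S_k|=o_P(c_n)$. Put
\[
W(u):=(Y_r+S_{r+[(n-r)u]}-S_r)/c_n,\qquad0\leq u\leq1.
\]
By the same lemma, every subsequential limit law of $(c_n/c_{n-r})W$ has the
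form $\int\pi(dx)\PP_x(\cdot\mid\tau>1)$. By (F3) these laws approach
$\PP^{(m)}$ as $t\downarrow0$. Use the time change that equals $(r+(n-r)u)/n$
for $u\geq t$ and is linear on $[0,t]$. It shows that the Skorokhod distance
between $W$ and $S_{[n\cdot]}/c_n$ is at most $t+(Y_0+4R_{[2tn]})/c_n$. By
(\ref{start}), convergence to the meander follows.

Finally, $Q_j$ is independent of $Z_{j-1}$, so
\[
\bE_y^n\min\{1,\Gamma_n(\delta c_n)/c_n\}\leq
\bE\min\{1,\Lambda(\delta c_n)/c_n\}\sum_{j<n}\frac{h_j(y)}{h_n(y)}.
\]
The sum is $O(n)$ by (\ref{a2}), since $\kappa<\alpha$. It remains to apply
(\ref{C2d}). $\square$

\medskip
Lemma \ref{Lme} and (\ref{a5}) show that, under $\bP^n$ and uniformly in
$n\geq r$,
\begin{equation}
\max_{k\leq r}|Y_k-S_k|+\Gamma_r(\delta c_r)=o_P(c_r),\qquad r\to\infty.
\label{close}
\end{equation}

\begin{lemma}\label{Lra}
Let $n\gg p\to\infty$. Then $h_n(xc_p)/h_n(c_p)\to x^\gamma$ locally uniformly
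in $x\geq0$. Under $\bP^n$ the law of $S_{[p\cdot]}/c_p$ converges to $\PP^+$.
\end{lemma}

\textbf{Proof.} By monotonicity it suffices to treat a fixed $x>0$. For each
integer $T$,
\[
h_{Tp}(xc_p)/h_{Tp}(c_p)\to\Phi(xT^{-1/\alpha})/\Phi(T^{-1/\alpha}),
\]
and the right side tends to $x^\gamma$ as $T\to\infty$. Hence we can choose
$r\leq n$, with $r/p\to\infty$ slowly, so that
$h_r(xc_p)/h_r(c_p)\to x^\gamma$.

The functions $H_n(u):=h_{n-r}(uc_r)/h_{n-r}(c_r)$ are nondecreasing and
bounded by $K(1+u^\kappa)$. Every subsequence contains a further one along
which they converge to a monotone function $H$ at its continuity points. For
both $y=xc_p$ and $y=c_p$, Lemma \ref{Lme} and (\ref{a4}) then give
\[
\frac{h_n(y)}{h_r(y)h_{n-r}(c_r)}=\bE_y^rH_n(Y_r/c_r)\to\EE^{(m)}H(B_1)<\infty.
\]
The limit is positive by (\ref{a3}). Dividing the two relations proves the
first assertion.

On $\mathcal F_p$ the density of $\bP^n$ with respect to $\bP^p$ is
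proportional to $h_{n-p}(Y_p)/h_{n-p}(c_p)$. This variable is uniformly
integrable by (\ref{dens}). By the first assertion and Lemma \ref{Lme}, it
converges to $B_1^\gamma$ jointly with the path. So (F3) gives convergence to
$\PP^+$ on $[0,1]$. Replacing $p$ by $Tp$ and using self-similarity, we obtain
convergence on every $[0,T]$. $\square$

\section{Reduced processes}

Put $q_{k,n}:=1-f_{k,n}(0)$. Given $\Pi$ and $Z_k$, the variable $Z_{k,n}$ is
binomial with parameters $Z_k$ and $q_{k,n}$. Moreover,
$\{Z_{k,n}>0\}=\{Z_n>0\}$. Two lemmas about the mean $Z_kq_{k,n}$ precede the
proof of Theorem \ref{T1}. The first does not require C2.

\begin{lemma}\label{Lbi}
For $k\leq n$ and $t\geq1$,
\[
\bP^n\big(|\log Z_{k,n}-\log^+(Z_kq_{k,n})|>t\big)\leq10e^{-t}.
\]
\end{lemma}

\textbf{Proof.} Let $\xi$ be binomial with mean $\lambda>0$. Then
$\bP(\xi>0)\geq\min(1,\lambda)/2$, and Markov's inequality gives
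\[
\bP(\xi>e^t\max(1,\lambda))\leq e^{-t}\min(1,\lambda).
\]
The event $1\leq\xi<e^{-t}\max(1,\lambda)$ is empty unless $\lambda>e^t$. In
that case its probability is at most $4/\lambda\leq4e^{-t}$ by Chebyshev's
inequality. Hence $\bP(|\log\xi-\log^+\lambda|>t\mid\xi>0)\leq10e^{-t}$.
Average this bound over $\Pi$ and $Z_k$ under $\bP^n$. $\square$

\begin{lemma}\label{Lfu}
If C2 holds, then for every $\eps>0$
\[
\limsup_{n\gg r\to\infty}\bP^n(Z_rq_{r,n}\leq e^{\eps c_r})\leq2(1-D(2\eps)).
\]
\end{lemma}

\textbf{Proof.} Put $\psi(z):=1-(1-q_{r,n})^z$, so that
$\bE\psi(z)=h_{n-r}(\log z)$. For an integer $z\geq e^{2\eps c_r}$ let
$z':=\lceil ze^{-2\eps c_r}\rceil$. If $zq_{r,n}\leq e^{\eps c_r}$ and $r$ is
large, then
\[
\psi(z')\leq z'q_{r,n}\leq2e^{-\eps c_r}\min(1,zq_{r,n})\leq\psi(z)/2.
\]
Therefore
$\bE[\psi(z);zq_{r,n}\leq e^{\eps c_r}]\leq2\bE[\psi(z)-\psi(z')]$. Since
$q_{r,n}$ and $Z_r$ are independent under $\bP$, the probability in question
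is at most
\[
2-2\,\bE^n\Big[\frac{h_{n-r}(Y_r-2\eps c_r)}{h_{n-r}(Y_r)};
Y_r\geq2\eps c_r\Big].
\]
The expectation tends to $D(2\eps)$ by Lemma \ref{Lra}, (\ref{close}) and
(\ref{J}). $\square$

\medskip
\textbf{Proof of Theorem \ref{T1}.} 1) The term $|Y_k-S_k|$ is covered by
(\ref{close}). Put $\ell_k:=S_k+\log q_{k,n}$. Since $pe^{-\eps c_p}\to0$,
Lemma \ref{Lbi} and (\ref{close}) give
\begin{equation}
\max_{k\leq p}|\log Z_{k,n}-\ell_k^+|=o_P(c_p).\label{zl}
\end{equation}
By Lemma \ref{Lq}(a), for $k\leq r\leq n$ and $\delta>0$,
\begin{equation}
\min(\ell_r,L_{k,r})-\Gamma_r(\delta c_r)-\delta c_r-\log(r+1)
\leq\ell_k\leq L_{k,n}.\label{sand}
\end{equation}
Also, since $Y_j\geq0$ for $j\leq n$ on the survival event,
\begin{equation}
L_{k,r}\geq-\max_{j\leq r}|Y_j-S_j|.\label{neg}
\end{equation}

Passing to subsequences, we may assume that $n/p$ is bounded or tends to
infinity. In the first case take $r=n$. Then $\ell_n=S_n\geq L_{k,n}$, and the
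assertion follows from (\ref{close})--(\ref{neg}) because $\delta$ is
arbitrary.

In the second case take $r=Tp$ with a fixed integer $T$. We have
$\ell_r=\log(Z_rq_{r,n})+o_P(c_r)$, so Lemmas \ref{Lfu} and \ref{Lra} give
\[
\limsup\bP^n(\ell_r<S_p)\leq2(1-D(2\eps))+\PP^+(B_1\geq\eps T^{1/\alpha}/2).
\]
The right side is arbitrarily small if we first take $\eps$ small and then $T$
large. On the event $\ell_r\geq S_p$ we have, for all $k\leq p$,
\begin{equation}
L_{k,r}\leq S_p\leq\ell_r\leq L_{r,n},\qquad\text{and so}\qquad
L_{k,n}=L_{k,r}.\label{loc}
\end{equation}
The assertion again follows from (\ref{close})--(\ref{neg}).

2) Fix an integer $U$, and apply part 1) and (\ref{loc}) with $Up$ in place of
$p$. Outside an event whose limiting probability is small for large $T$, our
process is uniformly within $o_P(1)$ of
$c_p^{-1}(S_{[pt]},S_{[pt]},L_{[pt],TUp})$ on $[0,U]$. The map
\[
w\mapsto\big(w(t),w(t),\inf_{t\leq v\leq TU}w(v)\big)_{t\leq TU}
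\]
commutes with time changes and is Lipschitz in the uniform norm. It is
therefore $J_1$-continuous, and Lemma \ref{Lra} applies. Now let $T\to\infty$
and use the fact that $B_t\to\infty$ under $\PP^+$.

3) This follows in the same way from Lemma \ref{Lme} and part 1) with $p=n$.

4) Let $\lambda>1$. By Lemmas \ref{Lfree} and \ref{Lme},
\[
h_{[\lambda n]}(0)/h_n(0)=\bE^nh_{[\lambda n]-n}(Y_n)
\to\EE^{(m)}\Phi\big(B_1(\lambda-1)^{-1/\alpha}\big).
\]
By (F3) and (F2) the limit equals
$\lim_{x\downarrow0}\PP_x(\tau>\lambda\mid\tau>1)=\lambda^{\rho-1}$. $\square$

\section{Necessity of Condition C2}

The sufficiency statements of Theorem \ref{T2} are contained in Theorem
\ref{T1}. From now on C2 is not assumed. We may still use
(\ref{mark}), (\ref{doob}) and Lemmas \ref{Lq} and \ref{Lbi}.

\begin{lemma}\label{Lsub}
For every $p\geq2$ there is an integer $N=N(p)\geq p^2$ such that
$h_{N+p^2}(0)\geq(1-1/p)h_N(0)$.
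\end{lemma}

\textbf{Proof.} If this failed for some $p$, then $h_n(0)$ would decay
exponentially. Let $l$ be so large that $\bP(S_l>2)>\rho/2$. For large $y$ the
event $\{S_l>2,\ \Gamma_l(y)<1,\ L_l>-y\}$ also has probability above
$\rho/2$. On this event Lemma \ref{Lq}(a) gives
\[
\frac1{1-f_{0,l}(1-q)}\leq\frac1{eq}+le^{1+2y},\qquad0<q\leq1.
\]
Requiring the same event in $j$ consecutive blocks of length $l$, we find that
$h_{jl}(0)\geq(\rho/2)^j/(1+2le^{1+2y})$ for all $j$. Since $l$ can be
arbitrarily large, exponential decay is impossible. $\square$

\medskip
We keep this $N=N(p)$, so that $h_{N+k}(0)\sim h_N(0)$ uniformly in
$k\leq p^2$. Let $\hat q$ be a copy of $q_{0,N}$ independent of everything
else, and put
\[
G_k(v):=\bE[1-f_{0,k}(1-v)],\qquad0\leq v\leq1.
\]
The function $G_k$ is increasing and concave, $G_k(0)=0$, and
$\bE G_k(\hat q)=h_{N+k}(0)$.

\begin{lemma}\label{Lth}
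Suppose that (\ref{red}) holds. If $x>0$, $p\to\infty$ and
$k/p\to t\in(0,\infty)$, then both
\[
\bE^{N+k}\Big[\frac{h_N(Y_k-xc_p)}{h_N(Y_k)};Y_k\geq xc_p\Big]
\qquad\text{and}\qquad\frac{\bE G_k(\hat qe^{-xc_p})}{h_{N+k}(0)}
\]
converge to $\PP^+(J_t\geq x)=D(xt^{-1/\alpha})$.
\end{lemma}

\textbf{Proof.} Each expression is the $\bP^{N+k}$-probability that some
marked particle of generation $k$ has descendants at time $N+k$. For the
first, mark a uniformly chosen set of $\lceil Z_ke^{-xc_p}\rceil$ particles if
$Y_k\geq xc_p$, and none otherwise. For the second, mark the particles
independently with probability $e^{-xc_p}$.

Fix $\delta>0$ and condition on $Z_k$ and $Z_{k,N+k}$. In both cases the
probability tends to one uniformly on $\{\log Z_{k,N+k}\geq(x+\delta)c_p\}$.
It is at most $2e^{-\delta c_p}$ on $\{\log Z_{k,N+k}\leq(x-\delta)c_p\}$. Now
use (\ref{red}) and the continuity of $D$. $\square$

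\begin{lemma}\label{Lpz}
Let $\eps,\eta>0$. There is $\delta>0$ with the following property. If $p$ is
large and $w$ is a $[0,1]$-valued function with $p\bE w(Q)\geq\eta$, then
$\bP(\Sigma\geq\delta)\geq\delta$, where
\[
\Sigma:=\sum_{k=1}^pw(Q_k)\,I\Big\{\max_{j<k}|S_j|\leq\eps c_p,\
\max_{k\leq j\leq p}|S_j-S_k|\leq\eps c_p\Big\}.
\]
\end{lemma}

\textbf{Proof.} Decreasing $w$, we may assume that $p\bE w(Q)=\eta$. Then
$\bE\Sigma^2\leq\eta+\eta^2$. By independence,
$\bE\Sigma\geq\eta\,\bP(\max_{j\leq p}|S_j|\leq\eps c_p)^2$, which is bounded
away from zero by (F1) and (F2). Apply the Paley--Zygmund inequality.
$\square$

\medskip
\textbf{Proof of Theorem \ref{T2}, part 1).} Assume (\ref{red}) and
(\ref{size}).

\textit{Step 1.} We show that, locally uniformly in $u\geq0$,
\begin{equation}
h_N(uc_p)/h_N(c_p)\to u^\gamma.\label{pow}
\end{equation}
The functions $\phi_p(a,b):=h_N(ac_p)/h_N(bc_p)$, $0<a<b$, take values in
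$[0,1]$ and are monotone in each variable. By Helly's theorem, every
subsequence contains a further one with a coordinatewise monotone limit
$\phi$. Almost every point $(a,b)$ is a continuity point of $\phi$. At such a
point $\phi_p(a_p,b_p)\to\phi(a,b)$ whenever $(a_p,b_p)\to(a,b)$.

Put $F_x(u):=(\phi(u-x,u)-(1-x/u)^\gamma)I\{u>x\}$. Recall that $B_t$ has a
density under $\PP^+$. By (\ref{size}), Lemma \ref{Lth} and (\ref{J}), for
almost every $x>0$ we have
\[
\EE^+F_x(vB_1)=0\qquad\text{for all }v>0.
\]
For $0<z<\alpha\rho$ the moment $\EE^+B_1^z$ is finite. This follows from
(F3), (\ref{a4}) and Lemma \ref{Lme}, applied to Poisson reproduction laws
with the same $X$, which satisfy C2 by Remark 1. Integrating against
$v^{-z-1}dv$, we get
\[
\EE^+[B_1^z]\int_x^\infty F_x(u)u^{-z-1}du=0,\qquad0<z<\alpha\rho.
\]
By uniqueness of the Laplace transform, $F_x=0$ almost everywhere. Thus
$\phi(a,b)=(a/b)^\gamma$ almost everywhere, and by monotonicity everywhere.
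This proves (\ref{pow}).

\textit{Step 2.} Suppose that C2 fails, and put $\eps=1/40$. By (F1) there are
$a\in\mathbb R$ and $\eta>0$ such that
\[
w:=\min\{1,\Lambda(c_p)/c_p\}\,I\{|X/c_p-a|\leq\eps\}
\]
satisfies $p\bE w\geq\eta$ for infinitely many $p$. We consider only these
$p$. Take $\Sigma$ and $\delta\leq1/10$ from Lemma \ref{Lpz}. Let
$\mathcal I$ be the closed interval of radius $\eps$ centred at
$\max(-a,0)+1/2$, and let $y\in c_p\mathcal I$.

On $\{\Sigma\geq\delta\}$ the path $(y+S_j)/c_p$, $j\leq p$, stays in
$[2/5,|a|+1]$. Moreover, $y+\min(S_{k-1},S_k)\leq3c_p/5$ for every $k$
contributing to $\Sigma$. Apply Lemma \ref{Lq}(b) with truncation level $c_p$,
$l=0$, $r=p$, $d=\delta c_p$ and $q=e^{-y-S_p+\delta c_p/2}$. It gives
$q_0\leq e^{-y-\delta c_p/2}$. Hence, on $\{\Sigma\geq\delta\}$,
\begin{equation}
\bP_y(Y_p\geq y+S_p-\delta c_p/2\mid\Pi)\leq2\bE_y[1-(1-q)^{Z_p}\mid\Pi]
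\leq4e^{-\delta c_p/2}.\label{loss}
\end{equation}

Let $y/c_p\to x\in\mathcal I$ and $A\geq|a|+1$. By (\ref{doob}) and (F2),
outside an event of probability $o(1)$, survival to time $p$ implies
$y+L_p>0$ and $Y_p\leq y+S_p+\sqrt{c_p}$. Combining this with (\ref{pow}) and
(\ref{loss}), we obtain
\[
\limsup\frac{\bE_y[h_N(Y_p);Y_p\leq Ac_p]}{h_N(c_p)}
\leq\EE_x[\min(B_1,A)^\gamma;\tau>1]-\delta\eta_1\leq x^\gamma-\delta\eta_1.
\]
Here $\eta_1>0$ is the minimum of $u^\gamma-(u-\delta/2)^\gamma$ over
$[2/5,|a|+1]$. Thus there is $\eta_2>0$, not depending on $A$, such that for
large $p$
\begin{equation}
\bE_y[h_N(Y_p);Y_p\leq Ac_p]\leq(1-\eta_2)h_N(y),\qquad y\in c_p\mathcal I.
\label{def}
\end{equation}

\textit{Step 3.} By self-similarity there is $t>0$ with
$\PP^+(B_t\in\mathcal I)>0$. Put $r=[tp]$. By (\ref{def}) and the Markov
property,
\[
\bP(Y_r\in c_p\mathcal I,\,Y_{r+p}\leq Ac_p,\,Z_{N+r+p}>0)
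\leq(1-\eta_2)\bP(Y_r\in c_p\mathcal I,\,Z_{N+r}>0).
\]
Divide by $h_{N+r+p}(0)\sim h_{N+r}(0)$ and use (\ref{size}). This gives
\[
\PP^+(B_t\in\mathcal I)-\PP^+(B_{t+1}>A)\leq(1-\eta_2)\PP^+(B_t\in\mathcal I),
\]
which is false for large $A$. Hence C2 holds. $\square$

\medskip
\textbf{Proof of Theorem \ref{T2}, part 2).} Now $B$ is a Brownian motion and
$\bE e^X<\infty$. By Pitman's theorem \cite{Pi},
\begin{equation}
D(x)=\PP\big(\max_{t\leq1}B_t\geq x\big).\label{pit}
\end{equation}
Suppose that (\ref{red}) holds and C2 fails. For $\eta>0$ put
\[
u(p):=\min\{y\geq0:\ p\,\bE\min\{1,\Lambda(y)/c_p\}\leq\eta\}.
\]
Fix $d\in(D(1),1)$. Choose a large integer $T$, then a large $A$, and then a
small $\eta$, so that $\limsup u(p)/c_p\geq1$ and
\[
\PP\big(\max_{t\leq T}B_t>4,\ \min_{t\leq T}B_t>4-A\big)>d+T\eta.
\]

\textit{Step 1.} We have $\bP(\Gamma_{Tk}(u(k))>c_k)\leq T\eta$. Consider the
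environments for which $\Gamma_{Tk}(u(k))\leq c_k$, $L_{Tk}\geq(4-A)c_k$, and
$S_r\geq4c_k$ for some $r\leq Tk$. Their probability has lower limit greater
than $d$. For such an environment and $y\geq u(k)+Ac_k$, Lemma \ref{Lq}(a)
gives
\[
1-f_{0,r}(1-e^{-y})\geq e^{3c_k-y}/(Tk+1).
\]
As in Lemma \ref{Lfree}, $\bP_{y-c_k}(Y_r<y\mid\Pi)\to0$ uniformly. So for
large $k$ and all these $y$ we have $g(y-c_k,y)\geq d$. By (\ref{mark}),
$h_N(y-c_k)\geq d\,h_N(y)$.

Let $k/p$ tend to a positive finite limit. The first statement of Lemma
\ref{Lth}, with monotonicity in $x$, now gives
\[
\limsup\bP^{N+k}(Y_k\geq u(k)+Ac_k)\leq D(1)/d=:1-3b,\qquad b>0.
\]
By (\ref{red}) and Lemma \ref{Lbi}, $\bP^{N+k}(Z_kq_{k,N+k}\geq1)\to1$.
Therefore, for large $p$,
\begin{equation}
\bE[G_k(\hat q);\,-\log\hat q\leq u(k)+Ac_k]\geq2b\,h_N(0).\label{low}
\end{equation}

\textit{Step 2.} Put $p':=[p/2]$. There is $x>0$ such that
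\[
y_p:=u(p')+4xc_p<u(p)
\]
for infinitely many $p$. Otherwise, summation over successive halvings would
give $u(p)=o(c_p)$. We consider only these $p$. Introduce the reversed walk
$\hat S_j:=S_p-S_{p-j}$ and the time
$\sigma:=\min\{j\leq p:\hat S_j\geq xc_p\}$, with $\min\emptyset=\infty$.

Apply Lemma \ref{Lpz} to the $p'$ laws $Q_p,Q_{p-1},\ldots,Q_{p-p'+1}$, with
$\eps=x/6$ and
\[
w=\min\{1,\Lambda(y_p)/c_p\}\,I\{|X|\leq xc_p/6\}.
\]
By (F1), $p'\bE w\geq\eta/3$ for large $p$. We obtain $\delta_0\in(0,x/2)$
such that, with probability at least $\delta_0$,
\begin{equation}
\max_{j\leq p'}|\hat S_j|\leq xc_p/2,\qquad
\sum_{k=p-p'+1}^p\Lambda_k(y_p)\geq\delta_0c_p.\label{half}
\end{equation}

Fix $t\in(0,1/8)$ with $A\sqrt{2t}<x$ and $D(\delta_0/\sqrt{2t})<b$. For large
$p$ and $k\in[tp,2tp]$ we have $c_k\leq c_{p'}$ and $k/c_k\leq p'/c_{p'}$,
whence $u(k)\leq u(p')$. Put $E:=\{-\log\hat q\leq u(p')+xc_p\}$. By
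(\ref{low}) and Lemma \ref{Lth}, for large $p$ and all these $k$,
\begin{equation}
\bE[G_k(\hat q);E]-\bE G_k(\hat qe^{-\delta_0c_p})\geq b\,h_N(0).\label{gap}
\end{equation}

Let $\delta\in(0,x/2)$. Denote by $\mathcal G$ the event that (\ref{half})
holds and
\[
p-\sigma\in[tp,2tp],\qquad\min_{j\leq\sigma}\hat S_j\geq-xc_p,\qquad
\max_{k\leq p}X_k\leq\delta c_p.
\]
The last requirement has probability tending to one. The Markov property of
$\hat S$ at time $p'$ and the invariance principle give
$\liminf\bP(\mathcal G)\geq b_1$, where $b_1>0$ does not depend on $\delta$.

\textit{Step 3.} Put $q_k:=1-f_{k,p}(1-\hat qe^{-(x+\delta)c_p})$. By Lemma
\ref{Lth},
\[
\bE q_0\sim D(x+\delta)h_N(0).
\]
On $\{\sigma=\infty\}$ we have $q_0\leq\hat qe^{-\delta c_p}$, which
contributes $o(h_N(0))$. On $\{\sigma\leq p\}$ put $l:=p-\sigma$. Since
$\sigma$ is a stopping time for the reversed environment,
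$\bE[q_0;\sigma\leq p]=\bE[G_l(q_l);\sigma\leq p]$.

Lemma \ref{Lq}(a) gives $q_l\leq\hat qe^{X_{l+1}-\delta c_p}$. On
$\mathcal G\cap E$ the numbers $v_k$ of Lemma \ref{Lq}(b) satisfy
\[
v_k\leq u(p')+(3x+\delta)c_p\leq y_p-\delta_0c_p,\qquad l\leq k\leq p,
\]
and $v_l\geq-\log\hat q$. So on this event $q_l\leq\hat qe^{-\delta_0c_p}$.
Using the concavity of $G_l$, we conclude that
\[
G_l(q_l)\leq G_l(\hat q)\big(1+e^{X_{l+1}-\delta c_p}\big)
-I\{\mathcal G\}\big(G_l(\hat q)I\{E\}-G_l(\hat qe^{-\delta_0c_p})\big).
\]
The variable $\hat q$ is independent of the environment, and
$\bE G_k(\hat q)\leq h_N(0)$ for all $k$. Hence, by (\ref{gap}),
\[
\frac{\bE q_0}{h_N(0)}\leq\bP(\sigma\leq p)+pe^{-\delta c_p}\bE e^X
-b\,\bP(\mathcal G)+o(1).
\]
By (\ref{pit}), $\bP(\sigma\leq p)\to D(x)$. Thus $D(x+\delta)\leq D(x)-bb_1$
for all small $\delta>0$, which contradicts the continuity of $D$. $\square$

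\end{document}
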